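\documentclass[a4paper,11pt,twoside]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=black}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Hyp}{\mathbf H^3}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\sln}{\mathfrak{sl}(n,\C)}

\title{Local coordinates for $\SL(n,\C)$ character varieties of cusped hyperbolic 3-manifolds: a proof without Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Menal-Ferrer and Porti showed that the characteristic polynomials of peripheral elements, one for each cusp, are local coordinates on the $\SL(n,\C)$-character variety of a finite volume hyperbolic 3-manifold at the geometric representation. We give a short proof that assumes neither a vanishing theorem nor the smoothness of the variety. An infinitesimal deformation that preserves these polynomials yields functions on the sphere at infinity. These functions turn out to be holomorphic, and so the deformation is trivial. A dimension count finishes the proof.
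\end{abstract}

\section{Introduction}

Consider a complete, orientable hyperbolic 3-manifold $M^3$ of finite volume with $l>0$ cusps. We write $\overline M^3$ for its compactification by $l$ tori. Fix any lift of the holonomy, and use it to identify $\pi_1(M^3)$ with a subgroup $\Gamma\subset\SL(2,\C)$. For $n\geq 2$, the irreducible $n$-dimensional representation of $\SL(2,\C)$ restricts to
\[
\rho_n\colon\Gamma\to\SL(n,\C).
\]
Its character $\chi_n$ is a point of
\[
X(M^3,\SL(n,\C))=\hom(\Gamma,\SL(n,\C))/\!/\SL(n,\C).
\]
Write $\sigma_i(A)$ for the $i$-th elementary symmetric function of the eigenvalues of a matrix $A$. For $\gamma\in\Gamma$, write $\sigma_i^\gamma$ for the function on the character variety induced by $\rho\mapsto\sigma_i(\rho(\gamma))$. Our purpose is to give a simpler proof of the following result.

\begin{theorem}[Menal-Ferrer and Porti \cite{MPcoord}]
\label{thm:main}
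Choose a nontrivial peripheral element $\gamma_j\in\Gamma$ in the $j$-th cusp, for $j=1,\ldots,l$. Then $\chi_n$ is a smooth point of the character variety, and
\[
\sigma=(\sigma_i^{\gamma_j})_{1\leq i\leq n-1,\ 1\leq j\leq l}\colon X(M^3,\SL(n,\C))\to\C^{l(n-1)}
\]
is a local biholomorphism at $\chi_n$.
\end{theorem}

As $\sigma$ takes finitely many values on representations that are unipotent up to scalars at the cusps, one recovers the following consequence.

\begin{corollary}[\cite{MPcoord}]
Near $\chi_n$ there is no other character of a representation whose peripheral elements are unipotent up to scalars.
\end{corollary}

The case $n=2$ of the theorem goes back to Kapovich \cite{Kapovich} and Bromberg \cite{Bromberg}. The proof in \cite{MPcoord} starts from the smoothness and $L^2$-rigidity theorems of \cite{MPtwisted}. Those rest on Raghunathan's vanishing theorem \cite{Rag}, and so on the Matsushima--Murakami formula and on $L^2$ Hodge theory for complete manifolds. It continues by constructing a basis for the cohomology of each cusp and differentiating characteristic polynomials along that basis. For $n=3$ there is also an approach through positively oriented ideal triangulations \cite{BFGKR}. Principal embeddings in other semisimple groups are considered in \cite{IM}.

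None of these results or computations is used here. We show that $d\sigma$ is injective, by one complex variable, and that the variety has dimension at least $l(n-1)$, by counting equations. Smoothness and the theorem then follow together. The facts taken for granted are general ones: the Clebsch--Gordan formula, Borel density, Weyl's lemma, the existence of Heegaard splittings, Poincar\'e duality for closed surfaces, and the local product structure \eqref{eqn:luna} of the quotient map.

Several of the ideas have earlier sources. Lemma~\ref{lemma:cyclic} is a case of Steinberg's results on regular elements \cite{Steinberg}. Lemma~\ref{lemma:section} is a pointwise form of the cusp estimate in \cite{MPcoord}. Representing a cocycle by a function on the sphere and studying its $\bar\partial$-derivative is Bers's method of potentials \cite{Bers}; see \cite{Olbrich} for a general description of cohomology by distributions at infinity. For the adjoint representation of $\SL(2,\C)$, our argument is an infinitesimal version of Mostow's \cite{Mostow}, and its ergodic step is Mautner's \cite{Mautner}. The dimension bound is due to Thurston for $n=2$ \cite[Theorem~5.6]{Thurston} and to Falbel and Guilloux in general \cite{FG}. We prove it with a Heegaard splitting, as in the construction of Casson's invariant, instead of their induction on the cusps. Our contribution is to combine these ideas into a direct proof. In particular, Section~\ref{sec:inf} replaces the vanishing theorem for all $n$ at once.

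Section~\ref{sec:rep} contains the linear algebra. Section~\ref{sec:inf} shows that a cocycle is trivial as soon as it is trivial on each $\gamma_j$. In Section~\ref{sec:dim} we count dimensions and deduce Theorem~\ref{thm:main}.

\section{The $n$-dimensional representation}
\label{sec:rep}

Let $V_m$ be the space of homogeneous polynomials of degree $m$ in $\xi=(\xi_1,\xi_2)\in\C^2$, on which $g\in\SL(2,\C)$ acts by $(gp)(\xi)=p(g^{-1}\xi)$. Thus $\rho_n$ is the action of $\Gamma$ on $V_{n-1}$. It is irreducible, because $\Gamma$ is Zariski dense in $\SL(2,\C)$. By the Clebsch--Gordan formula, the adjoint action decomposes as
\begin{equation}
\label{eqn:CG}
\sln\cong V_2\oplus V_4\oplus\cdots\oplus V_{2n-2}.
\end{equation}
A periodic polynomial in one variable is constant, so for $b\neq0$
\begin{equation}
\label{eqn:line}
\{p\in V_m\mid \left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)p=p\}=\C\,\xi_2^m.
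\end{equation}

Call an $n\times n$ matrix $A$ \emph{cyclic} if $\operatorname{Id},A,\ldots,A^{n-1}$ are linearly independent. This is an open condition, and it implies that these powers span the centralizer of $A$. If $\gamma$ is a nontrivial peripheral element, then $\rho_n(\gamma)$ has a single Jordan block by \eqref{eqn:line}, so it is cyclic.

\begin{lemma}
\label{lemma:cyclic}
Let $A\in\SL(n,\C)$ be cyclic and let $U\in\sln$. If $d\sigma_1,\ldots,d\sigma_{n-1}$ vanish on the tangent vector $UA$ at $A$, then $U=Y-AYA^{-1}$ for some $Y\in\sln$.
\end{lemma}

\begin{proof}
On $\SL(n,\C)$, the function $B\mapsto\tr(B^k)$ is a polynomial in $\sigma_1,\ldots,\sigma_{n-1}$. Its derivative along $UA$, which is $k\tr(UA^k)$, therefore vanishes. As also $\tr U=0$, the matrix $U$ is orthogonal to the centralizer of $A$ for the trace form on $\mathfrak{gl}(n,\C)$. The orthogonal space of the centralizer is the image of $Y\mapsto Y-AYA^{-1}$. Subtracting a scalar makes $Y$ traceless.
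\end{proof}

\section{Infinitesimal deformations}
\label{sec:inf}

A cocycle $u\colon\Gamma\to V_m$ defines an affine action $\gamma*p=\gamma p+u(\gamma)$ on $V_m$. It is a coboundary exactly when this action has a fixed point.

\begin{proposition}
\label{prop:fixed}
Let $m\geq2$ be even and let $u\colon\Gamma\to V_m$ be a cocycle. If each of $\gamma_1,\ldots,\gamma_l$ has a fixed point for the affine action, then so does $\Gamma$.
\end{proposition}

We keep these hypotheses throughout the section. The fixed point will be the boundary value of an equivariant map $\Hyp\to V_m$.

We use the upper half-space $\Hyp=\{(w,h)\mid w\in\C,\ h>0\}$, with metric $(|dw|^2+dh^2)/h^2$. A vector $\xi\neq0$ determines the point $\xi_1/\xi_2$ of the sphere at infinity. A point $x=g(0,1)$ of $\Hyp$ determines a hermitian norm $|\xi|_x=|g^{-1}\xi|$ on $\C^2$. These norms satisfy $|g\xi|_{gx}=|\xi|_x$, and explicitly
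\begin{equation}
\label{eqn:norm}
|\xi|_{(w,h)}^2=\frac{|\xi_1-w\xi_2|^2}{h}+h\,|\xi_2|^2.
\end{equation}

\begin{lemma}
\label{lemma:section}
There are a smooth map $s\colon\Hyp\to V_m$ and a constant $C$ such that $s(\gamma x)=\gamma*s(x)$ for all $\gamma\in\Gamma$, and
\begin{equation}
\label{eqn:bound}
|ds(v)(\xi)|\leq C\,|v|\,|\xi|_x^m\qquad\text{for all }x\in\Hyp,\ v\in T_x\Hyp,\ \xi\in\C^2.
\end{equation}
\end{lemma}

Here $ds(v)\in V_m$ is evaluated at $\xi$. Estimate \eqref{eqn:bound} is preserved when $s$ is replaced by $x\mapsto g^{-1}s(gx)$ with $g\in\SL(2,\C)$. So, in proving it or using it, we may move any point of the sphere to $\infty$.

\begin{proof}
We first define $s$ on a cusp. Put the fixed point of $\gamma_j$ at $\infty$. Its stabilizer $P\subset\Gamma$ consists of matrices $\pm\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$, where $b$ runs over a lattice in $\C$. The signs act trivially on $V_m$, as $m$ is even. By hypothesis and \eqref{eqn:line}, the fixed set of $\gamma_j$ in $V_m$ is an affine line $p_0+\C\,\xi_2^m$. Since $P$ is abelian it preserves this line, and since its linear action fixes $\xi_2^m$ it acts on the line by translations. The translation vector is additive in $b$, so it equals $\ell(b)\,\xi_2^m$ for some $\mathbf R$-linear map $\ell\colon\C\to\C$. Hence
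\[
s(w,h)=p_0+\ell(w)\,\xi_2^m
\]
is $P$-equivariant. By \eqref{eqn:norm},
\[
|ds(v)(\xi)|\leq\|\ell\|\,h\,|v|\,|\xi_2|^m\leq\|\ell\|\,h^{1-m/2}\,|v|\,|\xi|_x^m.
\]
As $m\geq2$, this gives \eqref{eqn:bound} on a horoball $h\geq h_0$.

Equivariant maps $\Hyp\to V_m$ are the sections of a bundle of affine spaces over $M^3$, and we have just defined a section on each cusp. A partition of unity gives a global section that agrees with these outside a compact set. The best constant in \eqref{eqn:bound} at $x$ is a continuous $\Gamma$-invariant function of $x$. It is bounded on the cusps, hence on all of $M^3$.
\end{proof}

\begin{lemma}
\label{lemma:limit}
For $\xi\neq0$, the number $s(x)(\xi)$ has a limit $F(\xi)$ as $x$ tends to $\xi_1/\xi_2$ along a geodesic ray, and the limit does not depend on the ray. For $\lambda\in\C^*$ and $\gamma\in\Gamma$,
\begin{equation}
\label{eqn:F}
F(\lambda\xi)=\lambda^mF(\xi),\qquad F(\gamma\xi)=F(\xi)+u(\gamma)(\gamma\xi).
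\end{equation}
\end{lemma}

\begin{proof}
For the first assertion we may take $\xi=(1,0)$. Then the rays are vertical and $|\xi|^2_{(w,h)}=1/h$. By \eqref{eqn:bound}, the Euclidean partial derivatives of $s(w,h)(\xi)$ are bounded by $Ch^{-m/2-1}$. So the limit as $h\to\infty$ exists and is independent of $w$. The identities \eqref{eqn:F} are limits of the identities $s(x)(\lambda\xi)=\lambda^ms(x)(\xi)$ and $s(\gamma x)(\gamma\xi)=s(x)(\xi)+u(\gamma)(\gamma\xi)$.
\end{proof}

The next lemma is classical. It is needed only for $m=2$.

\begin{lemma}
\label{lemma:beltrami}
If $\mu\in L^\infty(\C)$ satisfies $(\mu\circ\gamma)\,\overline{\gamma'}/\gamma'=\mu$ for every $\gamma\in\Gamma$, then $\mu=0$.
\end{lemma}

\begin{proof}
Let $G$ be the group of M\"obius transformations. The function
\[
\Phi(g)=\mu(g(0))\,\overline{g'(0)}/g'(0)
\]
is bounded and left $\Gamma$-invariant. As $M^3$ has finite volume, $\Phi$ lies in $L^2(\Gamma\backslash G)$, where $G$ acts unitarily and continuously by right translations. By the chain rule, an element $b\in G$ with $b(0)=0$ multiplies $\Phi$ by $\overline{b'(0)}/b'(0)$. So $\Phi$ is fixed by $a(z)=2z$ and by the parabolic elements fixing $0$. It is also fixed by each translation $t(z)=z+c$, because $a^{-k}ta^k\to1$ and
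\[
\|t\Phi-\Phi\|=\|a^{-k}ta^k\Phi-\Phi\|\xrightarrow[k\to\infty]{}0.
\]
These elements generate $G$, so $G$ fixes $\Phi$. But $z\mapsto iz$ multiplies $\Phi$ by $-1$. Hence $\Phi=0$ and $\mu=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
Set
\[
f(z)=F(z,1),\qquad f_h(z)=s(z,h)(z,1),
\]
so that $f_h\to f$ as $h\to0$. By \eqref{eqn:F}, for $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ and $cz+d\neq0$,
\begin{equation}
\label{eqn:f}
(cz+d)^mf(\gamma z)-f(z)=u(\gamma)(az+b,cz+d),
\end{equation}
and the right-hand side is a polynomial in $z$ of degree at most $m$.

We claim that $f$ is holomorphic. Since $s(x)(z,1)$ is holomorphic in $z$ for fixed $x$, the operator $\partial/\partial\bar z$ applied to $f_h$ only differentiates the point $x=(z,h)$. At this point $|(z,1)|_x^2=h$, by \eqref{eqn:norm}. So \eqref{eqn:bound} gives
\begin{equation}
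\label{eqn:key}
\Big|\frac{\partial f_h}{\partial h}\Big|\leq Ch^{m/2-1},\qquad
\Big|\frac{\partial f_h}{\partial\bar z}\Big|\leq Ch^{m/2-1}.
\end{equation}
By the first inequality, $f_h\to f$ uniformly. Hence $f$ is continuous, and the distribution $\mu=\partial f/\partial\bar z$ is the limit of $\partial f_h/\partial\bar z$. If $m>2$, the second inequality shows that $\mu=0$. If $m=2$, it shows that $\mu\in L^\infty(\C)$. In that case we apply $\partial/\partial\bar z$ to \eqref{eqn:f} and use $\gamma'(z)=(cz+d)^{-2}$. We get $(\mu\circ\gamma)\,\overline{\gamma'}/\gamma'=\mu$, so again $\mu=0$, by Lemma~\ref{lemma:beltrami}. The claim follows from Weyl's lemma.

Now choose $\gamma\in\Gamma$ with $c\neq0$. As $z\to\infty$ we have $\gamma z\to a/c$, so \eqref{eqn:f} gives $f(z)=O(|z|^m)$. By Liouville's theorem, $f(z)=p(z,1)$ for some $p\in V_m$. Then $F=p$ wherever $\xi_2\neq0$, and \eqref{eqn:F} becomes $p=\gamma p+u(\gamma)$ for every $\gamma\in\Gamma$.
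\end{proof}

\begin{rem}
By \eqref{eqn:bound}, $ds$ is a bounded closed form on $M^3$ with twisted coefficients, so it is $L^2$. A reader who grants the vanishing theorem, as \cite{MPcoord} does, obtains Proposition~\ref{prop:fixed} from Lemma~\ref{lemma:section} alone. The rest of the section makes that theorem unnecessary.
\end{rem}

\section{Counting dimensions}
\label{sec:dim}

For a group or a connected space $K$, let $R(K)$ be the variety of representations of $K$, or of $\pi_1(K)$, in $\SL(n,\C)$. Put $D=n^2-1$.

\begin{proposition}
\label{prop:dim}
The dimension of $R(\Gamma)$ at $\rho_n$ is at least $D+l(n-1)$.
\end{proposition}

\begin{proof}
Take a Heegaard splitting $\overline M^3=W\cup_\Sigma H$ of genus $g$. Here $H$ is a handlebody, and $W$ is obtained by adding 1-handles to a collar of $\partial\overline M^3$. Thus $\pi_1(H)$ is free of rank $g$, and $\pi_1(W)$ is the free product of $l$ peripheral groups $\Z^2$ and a free group of rank $g-l$. Both are quotients of $\pi_1(\Sigma)$, and van Kampen's theorem gives
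\[
R(\Gamma)=R(W)\cap R(H)\subset R(\Sigma).
\]
We examine these varieties near $\rho_n$.

The variety $R(\Sigma)$ is a fibre of the product of commutators $\SL(n,\C)^{2g}\to\SL(n,\C)$. The cokernel of the differential of this map at $\rho_n$ is $H^2(\Sigma;\sln)$, which is dual to $H^0(\Sigma;\sln)$ (cf.\ \cite{Goldman}). The latter vanishes by Schur's lemma, because $\pi_1(\Sigma)$ maps onto $\Gamma$. So $R(\Sigma)$ is smooth of dimension $(2g-1)D$ at $\rho_n$. Inside it, the submanifold $R(H)\cong\SL(n,\C)^g$ is locally defined by $(g-1)D$ equations.

Next, $R(W)=R(\Z^2)^l\times\SL(n,\C)^{g-l}$. On each peripheral group, $\rho_n$ is given by a commuting pair $(A_0,B_0)$ with $A_0$ cyclic. So $B_0=q_0(A_0)$ for a polynomial $q_0$ of degree less than $n$. The pairs $(A,q)$ with $A\in\SL(n,\C)$, $\deg q<n$ and $\det q(A)=1$ form a variety of dimension at least $D+n-1$ at $(A_0,q_0)$. The map $(A,q)\mapsto(A,q(A))$ sends it to $R(\Z^2)$, and is injective where $A$ is cyclic. Hence $R(W)$ has dimension at least
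\[
l(D+n-1)+(g-l)D=gD+l(n-1)
\]
at $\rho_n$. The $(g-1)D$ equations of $R(H)$ lower this by at most $(g-1)D$.
\end{proof}

To pass to characters we use a standard consequence of Luna's slice theorem \cite{Luna} (see also \cite{LM}). An irreducible representation has a closed orbit and trivial stabilizer in $\operatorname{PGL}(n,\C)$. So there is an isomorphism of analytic germs
\begin{equation}
\label{eqn:luna}
\big(R(\Gamma),\rho_n\big)\cong\big(X(M^3,\SL(n,\C)),\chi_n\big)\times(\C^D,0),
\end{equation}
under which the quotient map is the first projection.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Writing a tangent vector as $\gamma\mapsto u(\gamma)\rho_n(\gamma)$ embeds the Zariski tangent space $T_{\rho_n}R(\Gamma)$ in the space $Z^1$ of cocycles $u\colon\Gamma\to\sln$. The differential of $\sigma$, viewed as a map on $R(\Gamma)$, is the restriction of
\[
L\colon Z^1\to\C^{l(n-1)},\qquad L(u)=\Big(d\sigma_i\big(u(\gamma_j)\rho_n(\gamma_j)\big)\Big)_{i,j}.
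\]
Suppose that $L(u)=0$. By Lemma~\ref{lemma:cyclic}, each $\gamma_j$ has a fixed point for the affine action defined by $u$. Proposition~\ref{prop:fixed}, applied to each summand of \eqref{eqn:CG}, shows that $u$ is a coboundary. Thus $\dim\ker L\leq D$. Together with Proposition~\ref{prop:dim}, this gives
\begin{multline*}
D+l(n-1)\leq\dim_{\rho_n}R(\Gamma)\leq\dim T_{\rho_n}R(\Gamma)\\
\leq\dim Z^1\leq D+\operatorname{rank}L\leq D+l(n-1).
\end{multline*}
Equality holds throughout. So $R(\Gamma)$ is smooth of dimension $D+l(n-1)$ at $\rho_n$, its tangent space is $Z^1$, and $L$ is onto. By \eqref{eqn:luna}, the character variety is smooth of dimension $l(n-1)$ at $\chi_n$, and $d\sigma$ is onto there. Hence $d\sigma$ is an isomorphism, and the inverse function theorem completes the proof.
\end{proof}

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{BFGKR}
N.~Bergeron, E.~Falbel, A.~Guilloux, P.-V.~Koseleff and F.~Rouillier.
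Local rigidity for $\operatorname{PGL}(3,\C)$-representations of 3-manifold groups.
\emph{Exp. Math.} 22 (2013), 410--420.

\bibitem{Bers}
L.~Bers.
Inequalities for finitely generated Kleinian groups.
\emph{J. Analyse Math.} 18 (1967), 23--41.

\bibitem{Bromberg}
K.~Bromberg.
Rigidity of geometrically finite hyperbolic cone-manifolds.
\emph{Geom. Dedicata} 105 (2004), 143--170.

\bibitem{FG}
E.~Falbel and A.~Guilloux.
Dimension of character varieties for 3-manifolds.
\emph{Proc. Amer. Math. Soc.} 145 (2017); arXiv:1510.00567.

\bibitem{Goldman}
W.~M.~Goldman.
The symplectic nature of fundamental groups of surfaces.
\emph{Adv. Math.} 54 (1984), 200--225.

\bibitem{IM}
T.~Ishibashi and Y.~Mizuno.
Adjoint Reidemeister torsion of 3-manifolds with torus boundary for semisimple algebraic groups.
arXiv:2603.00816 (2026).

\bibitem{Kapovich}
M.~Kapovich.
\emph{Hyperbolic manifolds and discrete groups}.
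Progress in Mathematics 183, Birkh\"auser, 2001.

\bibitem{LM}
A.~Lubotzky and A.~R.~Magid.
Varieties of representations of finitely generated groups.
\emph{Mem. Amer. Math. Soc.} 58 (1985), no.~336.

\bibitem{Luna}
D.~Luna.
Slices \'etales.
\emph{Bull. Soc. Math. France, M\'emoire} 33 (1973), 81--105.

\bibitem{Mautner}
F.~I.~Mautner.
Geodesic flows on symmetric Riemann spaces.
\emph{Ann. of Math.} 65 (1957), 416--431.

\bibitem{MPcoord}
P.~Menal-Ferrer and J.~Porti.
Local coordinates for $\SL(n,\C)$-character varieties of finite-volume hyperbolic 3-manifolds.
\emph{Ann. Math. Blaise Pascal} 19 (2012), 107--122; arXiv:1111.4338.

\bibitem{MPtwisted}
P.~Menal-Ferrer and J.~Porti.
Twisted cohomology for hyperbolic three manifolds.
\emph{Osaka J. Math.} 49 (2012), 741--769; arXiv:1001.2242.

\bibitem{Mostow}
G.~D.~Mostow.
Quasi-conformal mappings in $n$-space and the rigidity of hyperbolic space forms.
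\emph{Publ. Math. IH\'ES} 34 (1968), 53--104.

\bibitem{Olbrich}
M.~Olbrich.
Cohomology of convex cocompact groups and invariant distributions on limit sets.
arXiv:math/0207301 (2002).

\bibitem{Rag}
M.~S.~Raghunathan.
On the first cohomology of discrete subgroups of semisimple Lie groups.
\emph{Amer. J. Math.} 87 (1965), 103--139.

\bibitem{Steinberg}
R.~Steinberg.
Regular elements of semisimple algebraic groups.
\emph{Publ. Math. IH\'ES} 25 (1965), 49--80.

\bibitem{Thurston}
W.~P.~Thurston.
\emph{The geometry and topology of three-manifolds}.
Lecture notes, Princeton University, 1980.

\end{thebibliography}
\end{footnotesize}

\end{document}
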